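\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On memory in interacting de Sitter field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the global late-time configuration of a quantum field in de Sitter space retains information about early fluctuations, whatever the interactions and however quickly correlations decay. This extends a free-field result of Roberts and Stanford. On time average, the best estimate of an early local fluctuation accounts for one half of its variance, up to at most $\frac12\sech\pi\omega$ at frequency $\omega$ in Hubble units. Both ends of this range are attained. We also construct weak early sources, and noisy records of early fluctuations, whose mutual information with the configuration stays above $1-\gamma-\delta$ nats forever. Here $\gamma$ is Euler's constant and $\delta>0$ is arbitrary. By contrast, for heavy fields with a continuous spectrum, every spatial integral of the field forgets.
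\end{abstract}

\tableofcontents

\section{Introduction}

An observer in de Sitter space eventually loses all trace of the initial state, because correlation functions in a region of fixed proper size relax to their vacuum values \cite{GH,MMnohair,Hollands}. A whole spatial slice is a different matter. It contains exponentially many such regions, and together they may retain what each one has lost.

The standard model of this competition is a spin system on a tree with $p$ children per vertex and correlations that fall by a factor $\lambda$ per generation. A majority vote of the leaves remembers the root when $p\lambda^2>1$ \cite{KS}. For the Ising model, no function of the leaves remembers the root otherwise \cite{BRZ,EKPS}. Other models can beat this threshold \cite{Mossel}, but they too forget once the coupling is weak enough.

Roberts and Stanford \cite{RS} carried this criterion over to $(d+1)$-dimensional de Sitter space, where it compares the falloff dimension $\Delta$ with $d/2$. They showed that free fields always have memory, since each Fourier mode evolves unitarily by itself. Interacting fields can have $\re\Delta>d/2$ \cite{MMloop}, and they suggested that simple global quantities then forget. This leaves open whether the configuration as a whole forgets, as it would for the Ising model. Later studies of the information held in inflationary fluctuations, such as \cite{RN,twofield}, treat Gaussian dynamics. Thresholds for weak or partial observations have been found for classical trees \cite{JM}, quantum trees \cite{FC} and conformal codes \cite{SHZ}. We know of no earlier bound on the memory of the full configuration of a general interacting field.

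In Section~\ref{sec:var}, we will show that the full configuration has no forgetful phase. Let $R_t(A)$ be the squared correlation coefficient between an early local observable $A$ and the best function of the field configuration on the flat slice at time $t$. We will prove that, for every $t_0$ and every $T>0$,
\be\label{main1}
\frac{1-\theta_T}{2}\;\le\;\frac1T\int_{t_0}^{t_0+T}R_t(A)\,dt\;\le\;\frac{1+\theta_T}{2}.
\ee
The number $\theta_T<1$ is determined by the two-point function of $A$. For long windows it can be replaced by the average of $\sech\pi\omega$ over the frequency spectrum of $A$, and both bounds are then sharp. Neither the coupling nor $\Delta$ enters in any other way. We will also confirm the expectation of \cite{RS} for spatial integrals of heavy fields with a continuous spectrum. For such fields, majority vote recovers nothing, while the best estimate recovers about half.

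In Section~\ref{sec:mi}, we will turn to mutual information, which is how memory was first defined in \cite{RS}. Eq.~\eqref{main1} already gives a small positive lower bound. We will then do much better. For any $\delta>0$, a suitable finite sequence of weak random sources, or of noisy readings of the field, satisfies
\be\label{main2}
I(\text{early data};\,\text{configuration})\;\ge\;1-\gamma-\delta
\ee
on every later slice. Here $1-\gamma\approx0.42$ nats, or $0.61$ bits.

The arguments are non-perturbative, and they borrow from several places. The sum rule in Section~\ref{sec:setup} is known from the theory of weak values \cite{Hall,Johansen,Hofmann}. The inequality for two observables that follows it is a form of a trade-off known in quantum estimation \cite{GM,Matsumoto,Branciard}. The constant $1-\gamma$ is the limiting subentropy of Jozsa, Robb and Wootters \cite{JRW}, and our proof of Eq.~\eqref{main2} uses a decomposition of the Gaussian measure due to Klartag \cite{Klartag}.

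\section{Global memory with interactions}\label{sec:var}

\subsection{Setup}\label{sec:setup}

We consider a unitary field theory on a fixed de Sitter space of unit radius, with an invariant vacuum $\Omega$. Pick a timelike geodesic, and let $H$ generate the isometry that translates along it, so that $H\Omega=0$. We write $A(s)=e^{iHs}Ae^{-iHs}$.

An observable will mean a self-adjoint operator $A$ with $\langle A\rangle=0$ and $0<\langle A^2\rangle<\infty$. We call it local if it is supported in a bounded region of the static patch of the geodesic. Smeared fields and smeared composite operators are the examples to keep in mind. The frequency spectrum of $A$ is the probability measure $S$ defined by
\be
\langle A(s)A\rangle=\langle A^2\rangle\int e^{-i\omega s}\,dS(\omega).
\ee

We assume three standard properties of the theory.
\begin{enumerate}
\item[(i)] \emph{Wave functions.} On each Cauchy slice $\Sigma$ that we consider, a state $\xi$ has a wave function $\xi[\phi]$, where $\phi$ is the configuration of all the fields. It is linear in $\xi$ and satisfies $\int D\phi\,|\xi[\phi]|^2=\|\xi\|^2$. The vacuum wave function $\Psi=\Omega[\phi]$ is nonzero almost everywhere.\footnote{Here $D\phi$ is any measure for which these statements hold, for instance the vacuum distribution itself. See \cite{Symanzik} for wave functions in renormalized theories. We will need no information about the form of $\Psi$.}
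\item[(ii)] \emph{Gibbons-Hawking temperature} \cite{GH,BEM}. The spectrum of a local observable obeys $dS(-\omega)=e^{-2\pi\omega}dS(\omega)$.
\item[(iii)] \emph{Cosmic no-hair.} If $Y$ is a bounded local operator, then $\langle\xi|Y(s)|\chi\rangle\to\langle Y\rangle\langle\xi|\chi\rangle$ as $s\to\infty$, for all states $\xi,\chi$.
\end{enumerate}
Property (iii) implies that no local observable is conserved, so $S$ is never concentrated at $\omega=0$. Apart from this, it will be used only in Section~\ref{sec:long}.

In \cite{RS}, memory in de Sitter space was diagnosed by the normalized correlation between an early variable and the late-time zero mode. We replace the zero mode by an arbitrary real function $M[\phi]$ of the configuration on $\Sigma$. Since $M$ and $A$ need not commute, their correlation is complex, and there are two quantities to consider:
\be
R(A)=\sup_M\frac{\left(\re\langle MA\rangle\right)^2}{\langle M^2\rangle\langle A^2\rangle},
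\hspace{25pt}
R'(A)=\sup_M\frac{\left(\im\langle MA\rangle\right)^2}{\langle M^2\rangle\langle A^2\rangle}.
\ee
The first is the fraction of the variance of $A$ that is explained by the best late-time estimate, so it measures memory of fluctuations. The second measures memory of perturbations, because acting on the vacuum with $e^{i\epsilon A}$ shifts $\langle M\rangle$ by $-2\epsilon\im\langle MA\rangle$ at first order.

Both suprema can be evaluated. Let $\E_\phi$ denote the average with weight $|\Psi|^2D\phi$, and define the weak value
\be\label{weak}
F[\phi]=\frac{(A\Omega)[\phi]}{\Psi[\phi]}.
\ee
Then $\langle MA\rangle=\E_\phi[MF]$, and (i) gives $\E_\phi|F|^2=\langle A^2\rangle$. By the Cauchy-Schwarz inequality, the best choices of $M$ are $\re F$ and $\im F$. We obtain the sum rule \cite{Hall,Johansen,Hofmann}
\be\label{sumrule}
R=\frac{\E_\phi(\re F)^2}{\langle A^2\rangle},\hspace{20pt}
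R'=\frac{\E_\phi(\im F)^2}{\langle A^2\rangle},\hspace{20pt} R+R'=1.
\ee

The sum rule does not by itself show that a fluctuation is remembered. Take a conformally coupled scalar in global dS$_4$. After a Weyl rescaling, its zero mode is an oscillator of unit frequency, and a conformal time $\pi/2$ separates the neck from future infinity. The late-time zero mode is therefore the initial momentum, and the initial amplitude has $R\to0$. We need to control how the total in Eq.~\eqref{sumrule} is shared.

\subsection{Half of the variance}\label{sec:half}

Define a symmetric bilinear form on states by
\be\label{bform}
b(\xi,\chi)=\int D\phi\;\frac{\Psi^*}{\Psi}\,\xi[\phi]\,\chi[\phi],
\hspace{25pt}|b(\xi,\chi)|\le\|\xi\|\,\|\chi\|.
\ee
The inequality holds because $\Psi^*/\Psi$ is a phase. Since $(\re F)^2=\frac12|F|^2+\frac12\re F^2$, we have
\be\label{Rb}
R(A)=\frac12+\frac{\re b(A\Omega,A\Omega)}{2\langle A^2\rangle}.
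\ee
All dependence on the slice is contained in $b$, which we usually cannot compute. However, $b$ is linear in both of its arguments. On averaging over time it pairs positive frequencies with negative ones, and the latter are thermally suppressed.

This is easiest to see for two observables $A_1,A_2$. Set
\be\label{rdef}
B=A_1-iA_2,\hspace{25pt} r=\frac{\|B^\dagger\Omega\|^2}{\|B\Omega\|^2}.
\ee
Bilinearity gives $\sum_j b(A_j\Omega,A_j\Omega)=b(B\Omega,B^\dagger\Omega)$, while $\sum_j\langle A_j^2\rangle=\frac12(1+r)\|B\Omega\|^2$. Therefore
\be\label{pair}
\left|\frac{\sum_j\langle A_j^2\rangle R(A_j)}{\sum_j\langle A_j^2\rangle}-\frac12\right|\le\frac{\sqrt r}{1+r}.
\ee
The right side is less than $1/2$ whenever $\langle[A_1,A_2]\rangle\neq0$. Locality was not used here. In particular, no interaction can erase both the initial global zero mode and its momentum.

Now let $A$ be a single local observable, normalized so that $\langle A^2\rangle=1$. Put $\xi_s=A(s)\Omega=e^{iHs}A\Omega$, and take the Fourier transform over a window of length $T$,
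\be
\chi_\omega=\frac{1}{\sqrt{2\pi T}}\int_0^Te^{-i\omega s}\,\xi_s\,ds.
\ee
Its squared norm is the spectrum smoothed with the Fej\'er kernel,
\be
S_T(\omega)\equiv\|\chi_\omega\|^2=\int\frac{1-\cos T(\omega-\omega')}{\pi T(\omega-\omega')^2}\,dS(\omega'),
\ee
which is a probability density. Plancherel's theorem gives
\be
\frac1T\int_0^Tb(\xi_s,\xi_s)\,ds=\int b(\chi_\omega,\chi_{-\omega})\,d\omega.
\ee
Combining this with Eqs.~\eqref{bform} and \eqref{Rb}, we find
\be\label{window}
\left|\frac1T\int_0^TR\big(A(s)\big)\,ds-\frac12\right|\le\frac{\theta_T}{2},
\hspace{20pt}
\theta_T=\int\sqrt{S_T(\omega)S_T(-\omega)}\,d\omega.
\ee
The right side does not refer to $\Sigma$. The bound therefore holds in global or flat slicing, and it survives as the slice is pushed to future infinity with the window held fixed.

We need two facts about $\theta_T$. The first is that $\theta_T<1$ for every $T>0$. By Cauchy-Schwarz, $\theta_T\le1$, with equality only if $S_T$ is even. In that case its Fourier transform $(1-|s|/T)_+\langle A(s)A\rangle$ is real, so $\int\sin\omega s\,dS=0$ for $|s|<T$. Integrating over $s$ from $0$ to $u$ and using (ii), we get
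\be
\int_{\omega>0}\frac{1-\cos\omega u}{\omega}\,\big(1-e^{-2\pi\omega}\big)\,dS(\omega)=0
\hspace{20pt}\text{for all }0<u<T.
\ee
The integrand is nonnegative, and its integral over $u$ is strictly positive. So $S$ would be concentrated at $\omega=0$, which is excluded.

The second fact is that
\be\label{theta}
\limsup_{T\to\infty}\theta_T\le\theta\equiv\int e^{-\pi\omega}\,dS(\omega)=\int\sech\pi\omega\;dS(\omega).
\ee
The two integrals agree because (ii) makes $e^{-\pi\omega}dS$ a finite even measure, and $e^{\pi\omega}\sech\pi\omega=1+\tanh\pi\omega$. For the inequality, let $g(\omega)=e^{-\pi\omega}$ on $[-\Lambda,\Lambda]$, continued as a constant on each side. Then $g(-\omega)=1/g(\omega)$, so
\be
\sqrt{S_T(\omega)S_T(-\omega)}\le\tfrac12\big(g(\omega)S_T(\omega)+g(-\omega)S_T(-\omega)\big).
\ee
Hence $\theta_T\le\int gS_T\,d\omega$. Since $g$ is bounded and continuous, this tends to $\int g\,dS$ as $T\to\infty$. Sending $\Lambda\to\infty$ gives Eq.~\eqref{theta}.

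In flat slicing, $ds^2=-dt^2+e^{2t}d\mathbf{x}^2$, we can instead hold the observable fixed. Take the geodesic to be $\mathbf{x}=0$. The isometry generated by $H$ shifts $t$ and rescales $\mathbf{x}$, carrying configurations on one slice to configurations on another. Writing $R_t$ for the value of $R$ on the slice at time $t$, this means $R_t(A(s))=R_{t-s}(A)$. Eq.~\eqref{window} then becomes Eq.~\eqref{main1}. In particular, $R_t(A)$ cannot tend to zero, and if it has a limit, then
\be\label{limit}
\frac{1-\theta}{2}\le R_\infty(A)\le\frac{1+\theta}{2}.
\ee
By the sum rule, all of these bounds hold for $R'$ as well.

The allowed range is narrow except for very slow fluctuations. At frequencies above twice the Hubble rate, the long-time average of $R_t$ lies between $0.498$ and $0.502$ in any theory. Nearly perfect reconstruction, like that described in \cite{RS} for bubble nucleation, requires a spectrum concentrated at $|\omega|\ll1$.

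\subsection{Free fields}\label{sec:free}

To see that Eq.~\eqref{limit} cannot be improved, consider a free scalar of mass $m>0$, with
\be
\Delta=\frac d2-\nu,\hspace{25pt}\nu=\sqrt{\frac{d^2}{4}-m^2}.
\ee
For heavy fields, $m>d/2$, we take $\nu=i\mu$ with $\mu>0$. Let $A=\int h(t)\phi(t,0)\,dt$, with $h$ real, smooth and compactly supported. In Appendix~\ref{app:free} we compute
\be\label{freeR}
R_\infty(A)=\frac12\left(1+\theta\,\re e^{-i\pi\Delta}\right).
\ee
For heavy fields $R_t$ oscillates, and Eq.~\eqref{freeR} is its late-time average over a period. For light fields, the same formula holds for the Wick square of $\phi$, with $\Delta$ replaced by $2\Delta$ and $\theta$ computed from the spectrum of that operator.

The conformally coupled scalar in dS$_4$ has $\Delta=1$. For every choice of $h$, the field itself saturates the lower bound in Eq.~\eqref{limit}, and its square saturates the upper bound.

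\subsection{Majority vote}\label{sec:vote}

We now show that the memory found above can be invisible to spatial integrals. With $\tau=e^{-t}$, a free field acts on the vacuum as
\be\label{modes}
\phi(t,\mathbf{x})\Omega=\int d^dk\,e^{-i\mathbf{k}\cdot\mathbf{x}}\,u_k(\tau)\,|\mathbf{k}\rangle,
\hspace{20pt}u_k(\tau)=C\,\tau^{d/2}K_\nu(ik\tau),
\ee
where $C>0$ does not depend on the mass. For heavy fields, as $x\to0$,
\be\label{smallx}
K_{i\mu}(ix)=\frac{|\Gamma(i\mu)|}{2}\left(e^{\pi\mu/2-i\alpha}+e^{-\pi\mu/2+i\alpha}\right)+O(x^2),
\hspace{15pt}\alpha=\mu\log\frac x2-\arg\Gamma(i\mu),
\ee
uniformly for $\mu$ in compact subsets of $(0,\infty)$.

The two-point function of an interacting scalar is a superposition of free ones \cite{BM,HPV}. Suppose that only heavy masses occur, with an absolutely continuous weight $\rho(\mu)\,d\mu$. This is the spectrum expected for a heavy field whose quanta decay. The states created by one field operator then lie in a copy of $L^2(d^dk)\otimes L^2(\rho\,d\mu)$. Eq.~\eqref{modes} continues to hold, with $K_\nu(ik\tau)$ replaced by the vector $v(k\tau)\in L^2(\rho\,d\mu)$ whose components are $K_{i\mu}(ik\tau)$. We take this vector to have finite norm, as it must if spatial integrals are to have finite variance.

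Let $A$ be any observable, and let $a(\mathbf{k})\in L^2(\rho\,d\mu)$ be the component of $A\Omega$ in this space. For any weighted vote $M=\int w(\mathbf{x})\phi(t,\mathbf{x})\,d^dx$, the vector $M\Omega$ is proportional to $v(k\tau)$ at each $\mathbf{k}$. Cauchy-Schwarz gives
\be\label{vote}
\frac{|\langle MA\rangle|^2}{\langle M^2\rangle}\le\int d^dk\,\frac{|\langle v(k\tau)|a(\mathbf{k})\rangle|^2}{\|v(k\tau)\|^2}.
\ee
The leading term in Eq.~\eqref{smallx} has modulus at least $|\Gamma(i\mu)|\sinh(\pi\mu/2)$, so $\|v(x)\|$ stays bounded away from zero as $x\to0$. By the Riemann-Lebesgue lemma, $\langle v(x)|a\rangle\to0$ for every $a$ with compact support in $(0,\infty)$. Such $a$ are dense, so the unit vectors $v(x)/\|v(x)\|$ tend weakly to zero. The integrand in Eq.~\eqref{vote} therefore vanishes at late times for each $\mathbf{k}\ne0$. It is bounded by the integrable function $\|a(\mathbf{k})\|^2$, so the integral vanishes too.

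Thus every weighted vote loses its correlation with the past, even if the weights are optimized separately at each time. Eq.~\eqref{main1} still holds for the same theory, so its memory is carried by functions of the configuration that are not linear in this field.

\section{Mutual information}\label{sec:mi}

A large value of $R$ need not imply a large mutual information, since the variance of the best estimate could come from very rare configurations. In this section we bound the mutual information directly.

For that we need a classical early variable. Let $y$ be a real label, and let $\E_y$ denote the standard Gaussian average. We will treat two operations at once,
\be\label{kraus}
K(y)=\exp\left(\frac{\epsilon yA}{2}-\frac{\epsilon^2A^2}{4}\right)
\hspace{15pt}\text{or}\hspace{15pt}
K(y)=\exp\left(\frac{i\epsilon yA}{2}\right).
\ee
The first is a reading of $A$, whose outcome $y$ is $\epsilon A$ plus unit Gaussian noise. The second is a source of random strength $y$. Both satisfy $\E_yK^\dagger K=1$. Relative to the Gaussian measure times $D\phi$, the joint density of the label and a later configuration is
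\be
p(y,\phi)=\big|(K(y)\Omega)[\phi]\big|^2.
\ee
The mutual information $I$ is the relative entropy of $p$ with respect to the product of its marginals, which we call $q$.

In the norm $(\E_y\|\cdot\|^2)^{1/2}$, we have
\be\label{expand}
K(y)\Omega=\Omega+\frac{\epsilon\zeta}{2}\,y\,A\Omega+o(\epsilon),
\ee
with $\zeta=1$ for a reading and $\zeta=i$ for a source. Indeed, when $A$ is replaced by a number $a$, each function in Eq.~\eqref{kraus} traces out a smooth curve of constant speed $|a|/2$ as $\epsilon$ varies. Eq.~\eqref{expand} follows from the spectral theorem and dominated convergence. The error is a Hilbert space norm, so it does not depend on the slice.

\subsection{A single reading}

Relative entropy dominates the squared Hellinger distance, so $\sqrt I\ge\|\sqrt p-\sqrt q\|_2$. Put $w=\epsilon\zeta F/2$, with $F$ as in Eq.~\eqref{weak}. Up to $o(\epsilon)$ in $L^2$, Eq.~\eqref{expand} gives $\sqrt p=|\Psi|\,|1+yw|$. Since $\langle A\rangle=0$, it also gives $\|K(y)\Omega\|=1$ to this accuracy, so that $\sqrt q$ is a function of $\phi$ alone. Hence
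\be\label{hell}
\sqrt I\ge\big(\E_\phi\,\sigma(w)^2\big)^{1/2}-o(\epsilon),
\ee
where $\sigma(w)$ is the standard deviation of $|1+yw|$ over $y$.

We claim that $\sigma(w)\ge|\re w|/5$ for all complex $w$. Symmetrizing in $y$, we have
\be
\sigma(w)\ge\Big|\E_y\,y|1+yw|\Big|
=\E_y\frac{2y^2|\re w|}{|1+yw|+|1-yw|}
\ge\E_y\frac{y^2|\re w|}{\sqrt{1+y^2|w|^2}}
\ge\frac{|\re w|}{\sqrt{1+3|w|^2}}.
\ee
The last step is Jensen's inequality for the Gaussian measure weighted by $y^2$. This proves the claim for $|w|\le5/2$. For larger $|w|$, note that $|1+yw|$ differs from $|yw|$ by at most one, so $\sigma(w)\ge|w|\sqrt{1-2/\pi}-1\ge|w|/5$.

For a reading, Eq.~\eqref{hell} now gives
\be
I\ge\frac{\epsilon^2\langle A^2\rangle}{100}\,R(A)-o(\epsilon^2),
\ee
and for a source the same holds with $R'$. Fix $T$, and then fix a sufficiently small $\epsilon$. By Eq.~\eqref{main1}, the mutual information averaged over any window of length $T$ is bounded below by a positive constant, however late the window is. This holds for every local observable.

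\subsection{A long record}\label{sec:long}

Repeating the operation gives a bound of order one. Choose two local observables $A_1,A_2$ whose ratio $r$, defined in Eq.~\eqref{rdef}, satisfies $0<r\le1/e$. One round consists of the operation \eqref{kraus} for $A_1$, followed by the one for $A_2$. We perform $n$ rounds, translated to times $s_1<\dots<s_n$, and let $I$ be the mutual information between all $2n$ labels and the configuration. We will prove the following.

\medskip
\noindent\emph{One can choose $n$, $\epsilon$ and $s_1,\dots,s_n$ so that, on every slice after the last round,}
\be\label{longbound}
I\;\ge\;1-\gamma-8\sqrt r\,\log^{3/2}(1/r).
\ee

This implies Eq.~\eqref{main2}, because $r$ can be made as small as we like. To see this, take $B=\int h(s)A(s)\,ds$ with $h$ complex, and write $\hat h(\omega)=\int h(s)e^{i\omega s}ds$. Property (ii) gives
\be
r=\frac{\int e^{-2\pi\omega}|\hat h|^2\,dS}{\int|\hat h|^2\,dS}.
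\ee
Choose $\hat h$ to be a narrow smooth bump at a frequency $\omega_0$ in the spectrum, and then cut off $h$ at large $|s|$. This makes $r$ as close as we like to $e^{-2\pi\omega_0}$. A field whose two-point function is singular at short distances has arbitrarily high frequencies, so $\omega_0$ can be as large as we like.

The idea of the proof is that, for small $r$, the late-time wave function is almost a holomorphic function of the labels. The modulus of such a function cannot be nearly constant unless its constant term carries much of the weight. Below, $L=\log(1/r)\ge1$, and $o(1)$ denotes terms that vanish as $n\to\infty$, uniformly in the slice.

\subsubsection{Reduction to a holomorphic state}

Combine the two labels of one round into a standard complex Gaussian variable $z=(y_1+iy_2)/\sqrt2$, and write $K(z)$ for the product of the two operations. Each operation is an isometry that tends strongly to the identity as $\epsilon\to0$, so their first-order terms add. Since $y_1A_1+y_2A_2=(zB+\bar zB^\dagger)/\sqrt2$, Eq.~\eqref{expand} gives
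\be\label{round}
K(z)\Omega=\Omega+\sqrt\kappa\,z\,e+\sqrt{r\kappa}\,\bar z\,e'+o(\sqrt\kappa),
\hspace{20pt}\kappa=\frac{\epsilon^2\|B\Omega\|^2}{8},
\ee
where $e,e'$ are unit vectors orthogonal to $\Omega$. We choose $\epsilon$ so that $\kappa=L/n$.

Regard $K(z)\Omega$ as a unit vector in the tensor product of the field Hilbert space with the space of square integrable functions of $z$. Compare it with the unit vector $(\Omega+\sqrt\kappa\,ze)/\sqrt{1+\kappa}$. The functions $1,z,\bar z$ are orthonormal, so the component of $K(z)\Omega$ orthogonal to this vector has squared norm $r\kappa+o(\kappa)$. Now trace out the field. Call the reduced state of $K(z)\Omega$ on the label $\varrho$. The comparison vector reduces to
\be
\varrho_0=\frac{|1\rangle\langle1|+\kappa\,|z\rangle\langle z|}{1+\kappa},
\ee
where $|1\rangle$ and $|z\rangle$ denote the functions $1$ and $z$. The fidelity of $\varrho$ and $\varrho_0$, meaning the largest squared overlap of their purifications \cite{Uhlmann}, is at least $1-r\kappa-o(\kappa)$.

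After $n$ rounds, the state is
\be
\Xi(\mathbf{z})=K(z_n;s_n)\cdots K(z_1;s_1)\,\Omega,
\ee
with reduced state $\varrho_n$ on the labels. Expand $K(z)$ in an orthonormal basis of functions of $z$. The coefficients $K_i$ are bounded local operators, and the matrix elements of $\varrho_n$ are
\be
\big\langle K_{j_1}^\dagger(s_1)\cdots\big(K_{j_n}^\dagger K_{i_n}\big)(s_n)\cdots K_{i_1}(s_1)\big\rangle.
\ee
By cosmic no-hair, the middle factor can be replaced by its vacuum value as $s_n\to\infty$. So the matrix elements of $\varrho_n$ converge to those of $\varrho_{n-1}\otimes\varrho$. The limit has unit trace, which implies convergence in trace norm. Choosing $s_2,s_3,\dots,s_n$ in turn, we can bring $\varrho_n$ as close as we like to $\varrho^{\otimes n}$.

Fidelity is continuous and multiplicative. We can therefore arrange that the fidelity of $\varrho_n$ and $\varrho_0^{\otimes n}$ is at least $e^{-rL}-o(1)\ge1-rL-o(1)$. By Uhlmann's theorem, $\varrho_0^{\otimes n}$ has a purification with at least this squared overlap with $\Xi$. The field Hilbert space is infinite dimensional, so the purification can be chosen within it. It has the form
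\be\label{holo}
\Xi_0(\mathbf{z})=(1+\kappa)^{-n/2}\sum_{J\subset\{1,\dots,n\}}\kappa^{|J|/2}\Big(\prod_{j\in J}z_j\Big)\,e_J,
\ee
with orthonormal field states $e_J$. This is a holomorphic polynomial in the labels. None of our choices so far involves the late-time slice.

Now pick any slice, and define
\be
P_\phi(\mathbf{z})=\Xi_0(\mathbf{z})[\phi],\hspace{15pt}
p_0=|P_\phi|^2,\hspace{15pt}
q_0(\phi)=\E_{\mathbf{z}}|P_\phi|^2,\hspace{15pt}
c(\phi)=|P_\phi(0)|^2.
\ee
By (i), $q_0$ integrates to one, and
\be\label{csmall}
\int D\phi\;c(\phi)=(1+\kappa)^{-n}=r+o(1).
\ee
The $L^1$ distance between outcome distributions is at most the trace norm distance between the states. For pure states the latter is $2\sqrt{1-|\langle\Xi|\Xi_0\rangle|^2}$, so
\be\label{pclose}
\|p-p_0\|_1\le2\sqrt{rL}+o(1).
\ee
The same bound holds for each marginal. The $\mathbf{z}$ marginal of $p_0$ is $\prod_j(1+\kappa|z_j|^2)/(1+\kappa)$. It has mean one and variance $(1+\kappa^2/(1+\kappa)^2)^n-1=o(1)$, so it is within $o(1)$ of the constant function. The product $q$ of the marginals of $p$ therefore obeys
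\be\label{qclose}
\|q-q_0\|_1\le4\sqrt{rL}+o(1).
\ee

\subsubsection{The information bound}

Relative entropy is not continuous in $L^1$, so we bound it below by something that is. Define the convex function
\be\label{fdef}
f(x)=\int_{r}^1(u-x)_+\,\frac{du}{u}+\int_1^L(x-u)_+\,\frac{du}{u}.
\ee
Extending the outer limits to $0$ and $\infty$ would give $x\log x-x+1$. Hence
\be
I\ge\mathcal{D}(p,q)\equiv\int D\phi\;\E_{\mathbf{z}}\,q\,f(p/q).
\ee
From Eq.~\eqref{fdef}, the function $qf(p/q)$ has Lipschitz constant at most $L$ in each of $p$ and $q$. Eqs.~\eqref{pclose} and \eqref{qclose} give
\be\label{step1}
I\ge\mathcal{D}(p_0,q_0)-6\sqrt r\,L^{3/2}-o(1).
\ee

Let $X$ be an exponential random variable of mean one. This is the Porter-Thomas distribution. In Appendix~\ref{app:holo}, we prove that every holomorphic polynomial $P$, in any number of variables, satisfies
\be\label{PT}
\E_{\mathbf{z}}\,f\big(|P|^2\big)\ge\E_X\,f(c+vX),
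\hspace{20pt}c=|P(0)|^2,\hspace{10pt}v=\E_{\mathbf{z}}|P|^2-c,
\ee
for every convex Lipschitz $f$. Apply this to $P_\phi/\sqrt{q_0}$, for each $\phi$ with $q_0>0$. The argument of $f$ on the right side is then $X+(c/q_0)(1-X)$. Since $\E_X|1-X|<1$, the right side is at least $\E_Xf(X)-Lc/q_0$. Multiplying by $q_0$, integrating over $\phi$ and using Eq.~\eqref{csmall}, we get
\be\label{step2}
\mathcal{D}(p_0,q_0)\ge\E_Xf(X)-Lr-o(1).
\ee
Finally, $\E_X(X\log X-X+1)=1-\gamma$. The two ranges of $u$ omitted from Eq.~\eqref{fdef} contribute at most $\int_0^rdu=r$ and $\int_L^\infty e^{-u}du/u\le r$ to this average. So $\E_Xf(X)\ge1-\gamma-2r$, and Eqs.~\eqref{step1} and \eqref{step2} give
\be
I\ge1-\gamma-(2+L)\,r-6\sqrt r\,L^{3/2}-o(1).
\ee
For $r\le1/e$, we have $(2+L)r\le3e^{-1/2}\sqrt r\,L^{3/2}<2\sqrt r\,L^{3/2}$. Taking $n$ large proves Eq.~\eqref{longbound}.

\subsubsection{The constant $1-\gamma$}

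No larger constant follows from (i)--(iii) alone. As a model of complete scrambling, let the configuration be a sequence of independent standard complex Gaussian variables $\phi_j$, and set $\xi[\phi]=\sum_j\langle j|\xi\rangle\phi_j$ in some orthonormal basis $|j\rangle$. This satisfies (i). For any ensemble of pure states labelled by $y$, the conditional density $X_y(\phi)$ of the configuration is exponentially distributed. Writing $\bar X$ for its average over the ensemble, we have
\be
I=\E_X(X\log X)-\int D\phi\,\bar X\log\bar X\le1-\gamma.
\ee
This is the random measurement calculation of \cite{JRW}. We do not know whether a local field theory scrambles well enough to attain it.

It was shown in \cite{JRW} that the subentropy can always be extracted by \emph{some} measurement. It is extracted by \emph{every} complete measurement when the states form the Scrooge ensemble, which fills out their entire span. Neither statement covers our situation. The measurement is dictated by the dynamics, and our states depend on only $2n$ real labels while spanning exponentially many dimensions. Eq.~\eqref{PT} supplies the missing step.

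\section{Conclusion}

The analogy with the Ising model on a tree suggests that a de Sitter field with $\re\Delta>d/2$ might lose its past altogether. Assuming only wave functions, the Gibbons-Hawking temperature and cosmic no-hair, we found:
\begin{itemize}
\item The late-time configuration remembers every local fluctuation and every weak local perturbation. On a long time average, the remembered fraction lies within $\theta/2$ of one half, where $\theta$ is the spectral average of $\sech\pi\omega$. The conformally coupled scalar attains both limits.
\item A finite record of early fluctuations, or a finite sequence of weak sources, can be chosen to share at least $1-\gamma-\delta$ nats with every later configuration.
\item For heavy fields with an absolutely continuous spectrum, weighted majority votes lose all correlation with the past.
\end{itemize}
The lower bounds use the exact configuration of all fields on a whole slice. They say nothing about how hard the best estimate is to compute, or how much survives coarse-graining. They also have no counterpart for the Euclidean anti-de Sitter problem of \cite{RS}, where radial evolution is not unitary and even free fields can forget.

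\appendix

\section{Holomorphic functions and the Porter-Thomas distribution}\label{app:holo}

In this appendix, we prove Eq.~\eqref{PT}. We may assume that $P$ is not constant.

We begin with one variable, $P(z)=\sum_ja_jz^j$. The variable $X=|z|^2$ is exponential, and the phase of $z$ is uniform and independent of it. The phase average of $|P|^2$ is $c+U(X)$, where
\be
U(x)=\sum_{j\ge1}|a_j|^2x^j,\hspace{25pt}\E_XU(X)=v.
\ee
Jensen's inequality gives $\E_zf(|P|^2)\ge\E_Xf(c+U(X))$. The ratio $U(x)/x$ is nondecreasing, and $U(X)-vX$ has mean zero. So there is an $x_0$ such that $U(x)\le vx$ for $x\le x_0$, and $U(x)\ge vx$ for $x\ge x_0$. Let $f'$ be the right derivative of $f$, which is nondecreasing. Then
\be
f\big(c+U(x)\big)-f(c+vx)\ge f'(c+vx)\big(U(x)-vx\big)\ge f'(c+vx_0)\big(U(x)-vx\big).
\ee
The right side has mean zero, which proves Eq.~\eqref{PT} in one variable.

For several variables we use the following result of Klartag, which is Theorem~3.3 of \cite{Klartag} with $k=1$.

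\medskip
\noindent\emph{Let $G$ be holomorphic on $\mathbb{C}^n$, with $G(0)=0$, and suppose that $0$ is a regular value of $G$. Then the standard Gaussian measure on $\mathbb{C}^n$ is the average of a random complex Gaussian measure that is almost surely supported in a complex affine line and centered at a zero of $G$.}
\medskip

Suppose first that $P(0)$ is a regular value of $P$, and take $G=P-P(0)$. The theorem lets us write $\mathbf{z}=\mathbf{a}+z\,\mathbf{b}$ in distribution. Here $z$ is a standard complex Gaussian variable, independent of the random vectors $\mathbf{a}$ and $\mathbf{b}$, and $P(\mathbf{a})=P(0)$. For fixed $\mathbf{a},\mathbf{b}$, the function $P(\mathbf{a}+z\mathbf{b})$ is a polynomial in one variable with constant term $P(0)$. Therefore
\be
\E_zf\big(|P(\mathbf{a}+z\mathbf{b})|^2\big)\ge\E_Xf(c+v_{\mathbf{a},\mathbf{b}}X),
\hspace{20pt}v_{\mathbf{a},\mathbf{b}}=\E_z|P(\mathbf{a}+z\mathbf{b})|^2-c.
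\ee
The average of $v_{\mathbf{a},\mathbf{b}}$ is $v$, and $\E_Xf(c+vX)$ is a convex function of $v$. Averaging over $\mathbf{a},\mathbf{b}$ and using Jensen's inequality gives Eq.~\eqref{PT}.

If $P(0)$ is a critical value, Sard's theorem and the open mapping theorem provide points $\mathbf{a}_j\to0$ for which $P(\mathbf{a}_j)$ is a regular value. Apply the result to $P(\mathbf{a}_j+\mathbf{z})$ and let $j\to\infty$. Both sides converge, because $f$ is Lipschitz.

\section{Exact memory of a free field}\label{app:free}

In this appendix, we derive Eq.~\eqref{freeR}. Let the slice be at $\tau_0=e^{-t_0}$. By Eq.~\eqref{modes}, the wave function of $|\mathbf{k}\rangle$ is $\Psi$ times a Fourier mode of the configuration, divided by $u_k(\tau_0)$. Inserting this in Eq.~\eqref{bform} gives
\be\label{bfree}
b\big(\phi(t_1,0)\Omega,\phi(t_2,0)\Omega\big)=\int d^dk\;u_k(\tau_1)\,u_k(\tau_2)\,\frac{u_k(\tau_0)^*}{u_k(\tau_0)}.
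\ee
After smearing in $t_1$ and $t_2$, the integral converges absolutely, so we can take the late-time limit inside it.

For real $\nu$, the phase of $K_\nu(ik\tau_0)$ tends to $e^{-i\pi\nu/2}$, and the last factor in Eq.~\eqref{bfree} tends to $e^{i\pi\nu}$. For $\nu=i\mu$, Eq.~\eqref{smallx} shows that this factor approaches
\be
\frac{e^{2i\alpha}+e^{-\pi\mu}}{1+e^{-\pi\mu}e^{2i\alpha}}.
\ee
The angle $\alpha$ is linear in $t_0$, and the average over a period is $e^{-\pi\mu}$, which again equals $e^{i\pi\nu}$.

The remaining integral is a boundary value from $\im\tau_j<0$, where we can rotate the contour from $k$ to $-ik$. This produces a factor $e^{-i\pi d/2}$, so Eq.~\eqref{bfree} becomes $e^{-i\pi\Delta}\mathcal{J}$, with
\be
\mathcal{J}=C^2(\tau_1\tau_2)^{d/2}\int d^dk\,K_\nu(k\tau_1)K_\nu(k\tau_2).
\ee
The Wightman function along the geodesic is
\be
W(t_1-t_2)=C^2(\tau_1\tau_2)^{d/2}\int d^dk\,K_\nu(-ik\tau_1)K_\nu(ik\tau_2).
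\ee
Continuing $t_1\to t_1-i\pi/2$ and $t_2\to t_2+i\pi/2$ shows that $\mathcal{J}=W(t_1-t_2-i\pi)$. This shift multiplies the spectrum by $e^{-\pi\omega}$. Smearing with $h(t_1)h(t_2)$, we conclude that
\be
b(A\Omega,A\Omega)\to e^{-i\pi\Delta}\,\langle A^2\rangle\int e^{-\pi\omega}dS(\omega)=e^{-i\pi\Delta}\,\theta\,\langle A^2\rangle.
\ee
Together with Eq.~\eqref{Rb}, this gives Eq.~\eqref{freeR}.

For the Wick square of a light field, Wick's theorem replaces the unsmeared kernels $b$ and $W$ by $2b^2$ and $2W^2$. The same argument applies, and the phase becomes $e^{-2\pi i\Delta}$.

\end{document}
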